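\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\sys}{\operatorname{sys}_1}
\newcommand{\Ric}{\operatorname{Ric}}

\title{Scalar Curvature and Short Geodesics in Spherical Space Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C21, 53C22, 53C23, 53C42}
\keywords{scalar curvature, systole, lens space, minimal Heegaard torus, normal curvature}

\begin{document}

\begin{abstract}
For every metric with scalar curvature at least $6$ on a spherical three-space form, we show that a deck transformation with rotation angles $\alpha,\beta$ is represented by a closed geodesic of length less than $2.4(\alpha+\beta)$. On the lens space $L(p,1)$ this gives
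\[
(\min R_g)\sys(g)^2\le \frac{546\pi^2}{p^2},
\]
which is the inequality conjectured by Chow and Wan, up to the numerical constant. For other lens spaces the order $p^{-2}$ can fail: it holds along a family exactly when the Zaremba index stays bounded. We construct metrics of order $p^{-\sqrt3}$, and prove that this exponent is optimal among torus-invariant metrics. In particular, the optimal scalar--systolic constants of two homotopy equivalent lens spaces can differ by a power of $p$. We also show that the square of the least normal curvature of $L(p,1)$ in a unit ball tends to $9/5$ at the exact rate $p^{-2}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $Y=S^3/G$ be a spherical three-space form with $G\ne1$. For a smooth metric $g$ on $Y$, let $R_g$ be the scalar curvature and $\sys(g)$ the length of a shortest noncontractible loop. We study the scalar--systolic constant
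\[
 \sigma(Y):=\sup_g\,(\min_YR_g)\sys(g)^2 .
\]
Bray, Brendle, Eichmair and Neves proved that $\sigma(\RP^3)=6\pi^2$ \cite{BBEN}. Using Ricci flow with surgery, Chow and Wan showed that $(\min R_g)\sys(g)^2<6\pi^2$ whenever $|G|>2$, and used this to classify orientable three-manifolds of small normal curvature \cite{CW}. Their bound does not improve as $G$ grows. They asked for the value of $\sigma$ on lens spaces, and conjectured \cite[Remark~1.6]{CW} that
\begin{equation}\label{eq:conjecture}
 (\min R_g)\sys(g)^2\le\frac{32\pi^2}{p^2}
 \qquad\text{on }L(p,1),\quad p>2 .
\end{equation}
The proposed extremal is the Berger metric $g_B$, whose Hopf fibers are $\sqrt2$ times as long as the round ones.

Our first theorem bounds the length of every free homotopy class. Each $\gamma\in G\setminus\{1\}$ is conjugate in $O(4)$ to a map $(z_1,z_2)\mapsto(e^{i\alpha}z_1,e^{i\beta}z_2)$ with $\alpha,\beta\in(0,\pi]$. We call $\alpha,\beta$ the rotation angles of $\gamma$. Throughout,
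\[
 c_0:=\frac{2\pi}3+\frac1{\sqrt{12}}=2.383\ldots
\]

\begin{theorem}\label{thm:length}
Let $g$ be a smooth metric on $Y=S^3/G$ with $R_g\ge6$, and let $\gamma\in G\setminus\{1\}$ have rotation angles $\alpha,\beta$. Then the free homotopy class of $\gamma$ contains a closed geodesic of length at most $c_0(\alpha+\beta)$.
\end{theorem}

The space form is homogeneous when $G\subset SU(2)$ acts on $S^3=SU(2)$ by right translations. In that case $\alpha=\beta$ is the length of the class in the unit round metric. So $R_g\ge6$ forces the whole marked length spectrum to be less than five times the round one. This determines the order of $\sigma$.

\begin{corollary}\label{cor:homogeneous}
Let $Y=S^3/G$ be homogeneous, and let $n$ be the largest order of an element of $G$. Then
\[
 \frac{24\pi^2}{n^2}\le\sigma(Y)\le\frac{546\pi^2}{n^2}.
\]
In particular, \eqref{eq:conjecture} holds for all metrics and all $p$, with $546$ in place of $32$.
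\end{corollary}

We next consider general lens spaces. Write $L(p,q)$ for the quotient of $S^3$ by $(z_1,z_2)\mapsto(\zeta z_1,\zeta^qz_2)$, where $\zeta=e^{2\pi i/p}$, $p\ge2$ and $\gcd(p,q)=1$. The round systole is $2\pi/p$ for every $q$, so one might expect $\sigma$ to be of order $p^{-2}$ in all cases. This is false. The relevant quantity is
\[
 Z(p,q):=\min\bigl\{|xy|:\ x,y\in\Z,\ y\equiv qx\not\equiv0\pmod p\bigr\}\in[1,p/2],
\]
which is known in numerical integration as the Zaremba index. One has $Z(p,1)=1$, while $Z(p,q)\ge p/3$ when $q<p$ are consecutive Fibonacci numbers \cite[Chapter~5]{Niederreiter}.

\begin{theorem}\label{thm:lens}
For every lens space,
\[
 \frac1{17}\,\frac{Z(p,q)^{2-\sqrt3}}{p^2}
 \le\sigma(L(p,q))\le
 546\pi^2\,\frac{Z(p,q)^2}{p^2}.
\]
The lower bound already holds among metrics invariant under the standard $T^2$-action.
\end{theorem}

Thus the round metric is optimal up to a constant factor along a family of lens spaces if and only if $Z$ is bounded on that family. The Fibonacci lens spaces have $\sigma\ge c\,p^{-\sqrt3}$ for a universal $c>0$.

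The best constant in the inequality between systole and volume is a homotopy invariant, by a theorem of Babenko \cite{Babenko}. The scalar--systolic constant is far from being one.

\begin{corollary}\label{cor:homotopy}
For every sufficiently large prime $p$ there is a lens space $L(p,q)$, homotopy equivalent to $L(p,1)$, with $\sigma(L(p,q))\ge p^{1/4}\,\sigma(L(p,1))$.
\end{corollary}

In the presence of symmetry we obtain the conjectured constant and the sharp exponent.

\begin{theorem}\label{thm:symmetric}\
\begin{enumerate}[label=(\roman*)]
\item Every metric on $L(p,1)$ that is invariant under the Hopf action satisfies \eqref{eq:conjecture}. Equality can hold only if $g$ is isometric to a multiple of $g_B$.
\item Every $T^2$-invariant metric on $L(p,q)$ satisfies $(\min R_g)\sys(g)^2\le62\pi^2p^{-\sqrt3}$.
\end{enumerate}
\end{theorem}

Finally we return to normal curvature. For an immersion $F$ with second fundamental form $A_F$, put $\kappa(F)=\sup_{|v|=1}|A_F(v,v)|$. Let $\mathcal C(X)$ be the infimum of $\kappa(F)$ over immersions of $X$ into closed Euclidean unit balls of all dimensions. Gromov and Petrunin showed that $\mathcal C(T^3)^2=9/5$ \cite{Petrunin}, and Chow and Wan showed that $\mathcal C(\RP^3)^2=3/2$ \cite{CW}. The lens spaces $L(p,1)$ approach the value of the torus, and we determine the rate.

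\begin{corollary}\label{cor:normal}
For $p\ge13$,
\[
 \frac95-\frac{33}{p^2}\le\mathcal C(L(p,1))^2\le\frac95-\frac{3}{10p(2p+1)}.
\]
\end{corollary}

\begin{remark}
Two questions are left open. First, we do not prove \eqref{eq:conjecture} with the constant $32$ for metrics without symmetry. Second, we expect that Theorem~\ref{thm:symmetric}(ii) holds for all metrics, with some constant. For arbitrary $q$, however, Theorem~\ref{thm:length} and Minkowski's convex body theorem give only $\sigma(L(p,q))=O(p^{-1})$.

The equality statement proposed in \cite{CW} needs a correction when $p=3$. In $g_B$, the planes tangent to a fiber have curvature $2$, so conjugate points occur along the fiber at distance $\pi/\sqrt2$. On $L(3,1)$ the fiber has length $2\sqrt2\pi/3>\pi/\sqrt2$. It is therefore not a shortest noncontractible loop, and $g_B$ does not give equality in \eqref{eq:conjecture}.
\end{remark}

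The proof of Theorem~\ref{thm:length} does not use Ricci flow. Passing to a cover reduces it to a lens space, which contains a minimal Heegaard torus by a theorem of Ketover, Liokumovich and Song \cite{KLS}. The main estimate, Proposition~\ref{prop:meridian}, gives each of the two solid tori a meridian of length at most $2\pi c_0$. These two curves are contractible, but they lie on the same torus and cross at least $p$ times. On $L(p,1)$, resolving the crossings produces at least $p$ noncontractible loops of the same total length, and this is the source of the factor $1/p$. The metrics in Theorem~\ref{thm:lens} are torus bands of constant scalar curvature with two caps. Near its ends the band resembles a Kasner metric, with exponents $\frac13\pm\frac1{\sqrt3}$ chosen so that the conformal type of the tori changes as fast as possible.

Proposition~\ref{prop:meridian} is in the spirit of Toponogov's bound for simple closed geodesics on positively curved spheres \cite{Toponogov}. Its closest relative is the systolic inequality of Brendle and Hung \cite{BH}, who bound the length of a meridian by means of a stable free boundary surface, under a negative lower bound for scalar curvature and a positive lower bound for mean curvature. Ambrozio's inequality \cite{Ambrozio} also bounds this length when the boundary is strictly mean convex, but it gives no length bound for a minimal boundary. Our diameter estimate is that of Schoen and Yau \cite{SY}, in the free boundary form of Carlotto and Franz \cite{CF}. The use of radial test functions with the Fiala--Hartman inequality goes back to Pogorelov; see \cite{CM,Castillon}. The computation behind Theorem~\ref{thm:symmetric}(i) resembles one of Ammann, Madani and Pilca \cite{AMP}. The immersions in Corollary~\ref{cor:normal} are equivariant ones, of the kind used by DeTurck and Ziller \cite{DZ} and by Chodosh and Li \cite{CL}. For related bounds on other quantities, see Liokumovich, Maximo and Rotman \cite{LMR} on possibly contractible closed geodesics, and He and Li \cite{HL} on the $\pi_2$-systole.

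\section{Short meridians in mean convex solid tori}\label{sec:meridians}

In this section $\Sigma$ is a compact smooth Riemannian disk. We write $K$ for its Gauss curvature, $k$ for the geodesic curvature of $\partial\Sigma$, and $n$ for the outward conormal. Signs are chosen so that $k>0$ for a round disk in the plane, and so that the mean curvature $H$ is positive on the boundary of a round ball.

The first lemma needs no curvature hypothesis.

\begin{lemma}\label{lem:perimeter}
Let $\rho$ be the distance in $\Sigma$ from an interior point $x_0$. Then
\begin{equation}\label{eq:perimeter}
 |\partial\Sigma|\le\int_\Sigma K\rho+\int_{\partial\Sigma}k\rho .
\end{equation}
\end{lemma}

\begin{proof}
We use the Fiala--Hartman inequality \cite{Hartman}, \cite[Chapter~4]{SST}, in the following form. Let $B_t$ be the metric balls about a point of a complete smooth surface. For almost every $r>0$,
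\begin{equation}\label{eq:fiala}
 |\partial B_r|\le\int_0^r\Bigl(2\pi-\int_{B_t}K\Bigr)\,dt .
\end{equation}
We will apply it after attaching a flat half-cylinder to $\partial\Sigma$.

Extend the metric slightly past $\partial\Sigma$. In outward Fermi coordinates it is $dt^2+h(t,s)^2ds^2$, with $h(0,s)=1$ and $\partial_th(0,s)=k(s)$. Choose a smooth cutoff $\xi$ that equals $1$ near $0$ and vanishes on $[1,\infty)$. For small $\varepsilon>0$ set
\[
 h_\varepsilon=1+\xi(t/\varepsilon)(h-1),\qquad t\ge0 .
\]
Attaching $\bigl([0,\infty)\times\partial\Sigma,\ dt^2+h_\varepsilon^2ds^2\bigr)$ to $\Sigma$ gives a complete smooth plane $P_\varepsilon$. The region $t\ge\varepsilon$ is a flat cylinder of circumference $|\partial\Sigma|$. Hence the curvature $K_\varepsilon$ of $P_\varepsilon$ has compact support, and its integral is $2\pi$ by Gauss--Bonnet.

Let $\rho_\varepsilon$ be the distance from $x_0$ in $P_\varepsilon$. For large $r$, the set $\partial B_r$ lies in the flat cylinder and meets each of its rulings, so $|\partial B_r|\ge|\partial\Sigma|$. By \eqref{eq:fiala} and Fubini's theorem,
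\begin{equation}\label{eq:plane}
 |\partial\Sigma|
 \le\int_0^r\int_{\{\rho_\varepsilon\ge t\}}K_\varepsilon\,dt
 =\int_{P_\varepsilon}K_\varepsilon\rho_\varepsilon .
\end{equation}

It remains to let $\varepsilon\to0$. The retraction $P_\varepsilon\to\Sigma$ along the rulings is $(1+O(\varepsilon))$-Lipschitz. Thus $\rho_\varepsilon=\rho+O(\varepsilon)$ on $\Sigma$, and $\rho_\varepsilon(t,s)=\rho(0,s)+O(\varepsilon)$ for $0\le t\le\varepsilon$. On this collar,
\[
 K_\varepsilon\,dA=-\partial_t^2h_\varepsilon\,dt\,ds,\qquad
 \partial_t^2h_\varepsilon=O(\varepsilon^{-1}),\qquad
 -\int_0^\varepsilon\partial_t^2h_\varepsilon\,dt=k(s).
\]
So the right side of \eqref{eq:plane} converges to the right side of \eqref{eq:perimeter}.
\end{proof}

\begin{lemma}\label{lem:disk}
Suppose that every Lipschitz function $\chi$ on $\Sigma$ satisfies
\begin{equation}\label{eq:spectral}
 \int_\Sigma\bigl(|\nabla\chi|^2+K\chi^2\bigr)+\int_{\partial\Sigma}k\chi^2
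 \ge3\int_\Sigma\chi^2 .
\end{equation}
Then $\operatorname{diam}\Sigma\le2\pi/3$ and $|\partial\Sigma|\le2\pi c_0$.
\end{lemma}

\begin{proof}
Let $u>0$ be a first eigenfunction of the quadratic form in \eqref{eq:spectral}, and set $w=\log u$. Then $-\Delta u+Ku\ge3u$ in $\Sigma$, and $\partial_nu+ku=0$ on $\partial\Sigma$. The metric $u^2g_\Sigma$ therefore has geodesic boundary, and its curvature is
\[
 \widehat K=u^{-2}(K-\Delta w)\ge u^{-2}\bigl(3+|\nabla w|^2\bigr).
\]
Join two interior points by a shortest path for $u^2g_\Sigma$. Since the boundary is geodesic, this path is a geodesic in the interior. Parametrize it by $g_\Sigma$-arclength on $[0,l]$. For every $\eta$ vanishing at the endpoints, the second variation formula gives
\[
 \int_0^lu^{-1}\eta'^2\ge\int_0^lu^{-1}(3+w'^2)\eta^2 .
\]
With $\eta=u^{1/2}\xi$, this becomes
\[
 3\int_0^l\xi^2
 \le\int_0^l\Bigl(\xi'^2+w'\xi\xi'-\frac34w'^2\xi^2\Bigr)
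 \le\frac43\int_0^l\xi'^2 .
\]
Taking $\xi(t)=\sin(\pi t/l)$ yields $l\le2\pi/3$. This proves the diameter bound.

Now let $\rho$ be as in Lemma~\ref{lem:perimeter}, and set $\chi=(c_0-\rho)^{1/2}$. The diameter bound gives $\chi^4\ge1/12$. Hence $\chi$ is Lipschitz, and
\[
 |\nabla\chi|^2\le\frac1{4\chi^2}\le3\chi^2
\]
almost everywhere. By \eqref{eq:spectral}, Gauss--Bonnet and \eqref{eq:perimeter},
\[
 0\le\int_\Sigma K(c_0-\rho)+\int_{\partial\Sigma}k(c_0-\rho)
 \le2\pi c_0-|\partial\Sigma|. \qedhere
\]
\end{proof}

The meridian class of a solid torus $\Omega$ is a generator of the kernel of $H_1(\partial\Omega;\Z)\to H_1(\Omega;\Z)$.

\begin{proposition}\label{prop:meridian}
Let $(\Omega,g)$ be a Riemannian solid torus with $R_g\ge6$ and $H\ge0$ on $\partial\Omega$. Then the meridian class contains a closed curve in $\partial\Omega$ of length at most $2\pi c_0$.
\end{proposition}

\begin{proof}
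We may assume $H>0$. Indeed, replace $g$ by $(1-\varepsilon)e^{2f}g$, where $f$ vanishes on $\partial\Omega$, has positive outward derivative there, and is sufficiently small in $C^2$. Then let $\varepsilon\to0$.

By Meeks and Yau \cite{MY1,MY2}, see also \cite[Theorem~12]{Ambrozio}, there is a disk $\Sigma$ of least area among those whose boundary is a homotopically nontrivial curve in $\partial\Omega$. It is smooth and properly embedded, and it meets $\partial\Omega$ orthogonally. In particular, $\partial\Sigma$ represents the meridian class up to sign.

Let $\nu$ be a unit normal of $\Sigma$, and let $\mathrm{II}$ be the second fundamental form of $\partial\Omega$. Stability means that
\[
 \int_\Sigma|\nabla\chi|^2
 \ge\int_\Sigma\bigl(\Ric(\nu,\nu)+|A_\Sigma|^2\bigr)\chi^2
 +\int_{\partial\Sigma}\mathrm{II}(\nu,\nu)\chi^2
\]
for all $\chi$. The Gauss equation and orthogonality along the boundary give
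\[
 \Ric(\nu,\nu)+|A_\Sigma|^2=\frac12\bigl(R_g+|A_\Sigma|^2\bigr)-K\ge3-K,
 \qquad
 \mathrm{II}(\nu,\nu)=H-k\ge-k .
\]
Thus \eqref{eq:spectral} holds, and Lemma~\ref{lem:disk} applies.
\end{proof}

\section{Systolic estimates on lens spaces}\label{sec:lens}

\subsection{Geometric setup and notation}

We use the following notation on $L(p,q)$.
\begin{itemize}[leftmargin=2em]
\item \emph{Angles.} We write $\theta_i=\arg z_i$. The standard $T^2$-action translates $\theta_1$ and $\theta_2$.

\item \emph{The Heegaard torus.} Let $T$ be the image of $\{|z_1|=|z_2|\}$. It separates the solid tori $\Omega_1=\{|z_1|\le|z_2|\}$ and $\Omega_2=\{|z_2|\le|z_1|\}$.

\item \emph{Homology classes.} Along a lift of a loop in $T$, the angles change by $(2\pi x/p,2\pi y/p)$ for integers $x,y$. This identifies $H_1(T;\Z)$ with
\[
 \Lambda=\{(x,y)\in\Z^2:\ y\equiv qx\pmod p\}.
\]
The class $(x,y)$ represents the deck transformation $(z_1,z_2)\mapsto(\zeta^xz_1,\zeta^yz_2)$. It is contractible in $L(p,q)$ exactly when it lies in $p\Z^2$.

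\item \emph{Meridians.} The meridian classes of $\Omega_1$ and $\Omega_2$ are $a=(p,0)$ and $b=(0,p)$. Their intersection number on $T$ is $\pm p$.
\end{itemize}

\subsection{Minimal Heegaard tori}

The following form of a classical fact of Hedlund \cite{Hedlund} lets us divide a homology class on a torus by $p$.

\begin{lemma}\label{lem:divide}
On a Riemannian two-torus, let $\ell(c)$ be the least length of a closed curve in the integral homology class $c$. If $f\ne0$ and $pf=xa+yb$, with $x,y\in\Z$ and $p\ge1$, then
\[
 \ell(f)\le\frac{|x|\,\ell(a)+|y|\,\ell(b)}p .
\]
\end{lemma}

\begin{proof}
Take $|x|$ shortest curves in the class $\pm a$ and $|y|$ in the class $\pm b$, oriented so that the total class is $pf$. Put them in general position, and resolve every crossing compatibly with the orientations. We obtain disjoint simple closed curves of total class $pf$. Their total length $L$ can be made smaller than $|x|\ell(a)+|y|\ell(b)+\varepsilon$ for any given $\varepsilon>0$.

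Disjoint essential simple curves on a torus represent the same primitive class $f_0$, up to sign. Choose the sign so that $f=df_0$ with $d\ge1$. Then at least $dp$ of the curves represent $f_0$. The shortest of these, traversed $d$ times, represents $f$ and has length at most $L/p$.
\end{proof}

\begin{proposition}\label{prop:upper}
Let $p\ge3$, and let $g$ be a metric on $L(p,q)$ with $R_g\ge6$. For every $(x,y)\in\Lambda\setminus p\Z^2$, the corresponding free homotopy class contains a loop of length at most $2\pi c_0(|x|+|y|)/p$.
\end{proposition}

\begin{proof}
We use the theorem of Ketover, Liokumovich and Song \cite[Theorem~1.2 and Corollary~1.4]{KLS}. It states that in a lens space other than $S^3$ and $\RP^3$, with a metric of positive scalar curvature, every Heegaard torus is isotopic to an embedded minimal torus. We pull $g$ back by a diffeomorphism isotopic to the identity so that $T$ is minimal. This does not change free homotopy classes.

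Proposition~\ref{prop:meridian} now applies to both $\Omega_1$ and $\Omega_2$. Hence $\ell(a),\ell(b)\le2\pi c_0$ for the induced metric on $T$. The class $f=(x,y)$ satisfies $pf=xa+yb$, so Lemma~\ref{lem:divide} completes the proof.
\end{proof}

\subsection{Metrics with large systole}

For a metric
\begin{equation}\label{eq:warped}
 g=dr^2+\phi(r)^2d\theta_1^2+\psi(r)^2d\theta_2^2,
\end{equation}
set $U=\log(\phi\psi)$ and $V=\log(\phi/\psi)$. Then
\begin{equation}\label{eq:warped-scalar}
 R_g=-2\Bigl(\frac{\phi''}\phi+\frac{\psi''}\psi+\frac{\phi'\psi'}{\phi\psi}\Bigr)
 =-2U''-\frac32U'^2-\frac12V'^2 .
\end{equation}

\begin{proposition}\label{prop:lower}
There is a smooth $T^2$-invariant metric $g$ on $L(p,q)$ with
\[
 (\min R_g)\sys(g)^2\ge\frac{Z^{2-\sqrt3}}{17p^2},\qquad Z=Z(p,q).
\]
\end{proposition}

\begin{proof}
Set
\[
 \tau=(4Z)^{-\sqrt3/2}<\frac13,\qquad r_0=2\arctan\tau,\qquad s_0=\frac{Z\tau}p\le\frac\tau2 .
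\]
We first construct a piecewise smooth metric of the form \eqref{eq:warped}.

\emph{The band.} For $r_0\le r\le\pi-r_0$, define $\phi,\psi>0$ by
\[
 \phi\psi=Z\tau^2\Bigl(\frac{\sin r}{\sin r_0}\Bigr)^{2/3},
 \qquad
 \frac\phi\psi=\Bigl(\tan\frac r2\Bigr)^{2/\sqrt3}.
\]
Then $U'=\frac23\cot r$ and $V'=\frac2{\sqrt3}\csc r$, so \eqref{eq:warped-scalar} gives $R_g=2/3$. We have $\phi(r_0)=\tau/2$ and $\psi(r_0)=2Z\tau$, and the reflection $r\mapsto\pi-r$ interchanges $\phi$ and $\psi$. Since $\sin r_0=2\tau/(1+\tau^2)\ge\tau$, on the band
\begin{equation}\label{eq:band}
 \phi\psi\ge Z\tau^2,\qquad
 |(\log\phi)'|,\ |(\log\psi)'|\le\Bigl(\frac13+\frac1{\sqrt3}\Bigr)\csc r\le\frac1\tau .
\end{equation}

\emph{The caps.} Let $\vartheta=\arcsin(\tau/2)$. For $r_0-\vartheta\le r\le r_0$, put
\[
 \phi=\sin(r-r_0+\vartheta),\qquad\psi=2Z\tau .
\]
This is the product of a circle with a cap in the unit two-sphere, so $R_g=2$. Attach the reflected cap at $r=\pi-r_0$. The result is a continuous $T^2$-invariant metric on $S^3$, and it descends to $L(p,q)$. At the first junction,
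\begin{equation}\label{eq:corner}
 U'(r_0^-)=\cot\vartheta>\frac1\tau>\frac23\cot r_0=U'(r_0^+).
\end{equation}
By symmetry, $U'$ also jumps downward at the second junction.

\emph{The systole.} Suppose that a noncontractible loop has length at most $s_0$. Then $r$ varies by at most $\tau/4$ along it.

If the loop meets the first cap, then $\psi\ge Z\tau$ along it, by \eqref{eq:band}. The angle $\theta_2$ changes by at least $2\pi/p$ along a lift. Hence the length is at least $2\pi s_0$, a contradiction. The second cap is treated in the same way, using $\theta_1$.

Otherwise the loop lies in the band, and determines a class $(x,y)\in\Lambda\setminus p\Z^2$. By \eqref{eq:band}, $\phi$ and $\psi$ stay above half of their values $\phi_*,\psi_*$ at the initial point. So the length is at least
\[
 \frac\pi p\sqrt{x^2\phi_*^2+y^2\psi_*^2}
 \ge\frac\pi p\sqrt{2|xy|\,\phi_*\psi_*}
 \ge\sqrt2\,\pi s_0,
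\]
again a contradiction. Thus $\sys(g)\ge s_0$.

\emph{Smoothing.} Near each junction, $U$ and $V$ are Lipschitz. By \eqref{eq:corner}, the inequality
\[
 -2U''\ge\frac23+\frac32U'^2+\frac12V'^2
\]
holds there in the sense of distributions. Its right side is convex in $(U',V')$, so by Jensen's inequality it is preserved when $U$ and $V$ are mollified. Join the mollified functions to the original ones by a fixed cutoff that equals $1$ near the junction. Where the cutoff is not locally constant, the mollifications converge smoothly. We obtain smooth invariant metrics that converge to $g$ in $C^0$ and have scalar curvature at least $2/3-o(1)$. Since
\[
 \frac23s_0^2=\frac23\,4^{-\sqrt3}\,\frac{Z^{2-\sqrt3}}{p^2}>\frac{Z^{2-\sqrt3}}{17p^2},
\]
one of these metrics has the required property.
\end{proof}

\subsection{Upper bounds for invariant metrics}

\begin{proposition}\label{prop:hopf}
A Hopf-invariant metric $g$ on $L(p,1)$ satisfies \eqref{eq:conjecture}. If equality holds, then $g$ is isometric to a multiple of $g_B$.
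\end{proposition}

\begin{proof}
Write $g=h+u^2\eta^2$. Here $h$ is the quotient metric on $S^2$, the function $u$ is the fiber length, and $\eta$ is a connection form with integral $1$ on each fiber. Write $d\eta=f\,dA_h$, so that $|\int f\,dA_h|=p$. The scalar curvature is
\[
 R_g=2K_h-2\frac{\Delta_hu}u-\frac12u^2f^2 .
\]
Let $A$ be the area of $h$, and set $\mu=\min R_g$ and $s=\sys(g)$. The fibers are noncontractible, so $u\ge s$. Integration over $S^2$, Gauss--Bonnet and Cauchy--Schwarz give
\[
 \mu A\le8\pi-2\int|\nabla\log u|^2-\frac12\int u^2f^2\le8\pi-\frac{p^2s^2}{2A}.
\]
With $t=s^2/A$, we conclude that $\mu s^2\le8\pi t-p^2t^2/2\le32\pi^2/p^2$.

If equality holds, then $u=s$, the functions $f$ and $R_g$ are constant, and $t=8\pi/p^2$. So $K_h$ is constant and $g$ is a Berger metric. The value of $t$ identifies it with a multiple of $g_B$.
\end{proof}

\begin{proposition}\label{prop:torus}
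A $T^2$-invariant metric $g$ on $L(p,q)$ with $R_g\ge6$ satisfies
\[
 \sys(g)\le\frac{\sqrt5\,\pi}{p^{\sqrt3/2}-p^{-\sqrt3/2}} .
\]
\end{proposition}

\begin{proof}
Let $r$ be the distance from the core circle $\{z_1=0\}$. The regular level sets of $r$ are the principal orbits, which are flat tori. Let $A(r)$ be their area, $H=A'/A$ their mean curvature, and $v\ge0$ the difference of their principal curvatures. For $c\in\Lambda$, let $|c|$ be the length of a closed geodesic of the orbit in the class $c$. The Gauss and Riccati equations give $R_g=-2H'-\frac32H^2-\frac12v^2$. Hence
\begin{equation}\label{eq:speed}
 -H'\ge3+\frac34H^2+\frac14v^2\ge\frac{\sqrt3}2\,v\sqrt{4+H^2}.
\end{equation}
Moreover, $(\log|a|)'$ lies between the principal curvatures $(H\pm v)/2$. So $E=|a|^2/A$ satisfies $|(\log E)'|\le v$.

The function $H$ decreases from $+\infty$ to $-\infty$; let $r_2$ be its zero. The intersection number of $a$ and $b$ gives $|a||b|\ge pA$. Interchanging the two cores if necessary, we may assume that $E(r_2)\ge p$. As $r\to0$, we have $|a|\sim2\pi r$, $H\sim1/r$ and $E\to0$. Choose $r_1<r_2$ with $E(r_1)=1$. Integrating \eqref{eq:speed} gives
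\begin{equation}\label{eq:distance}
 \log p\le\int_{r_1}^{r_2}v\,dr\le\frac2{\sqrt3}\operatorname{arsinh}\frac{H(r_1)}2 .
\end{equation}

It remains to bound $H(r_1)$. On $(0,r_2)$,
\[
 (H|a|)'\le|a|\Bigl(H'+\frac12H(H+v)\Bigr)\le-\frac14|a|(H-v)^2\le0,
\]
so $H|a|\le2\pi$. On the orbit $r=r_1$, complete $a$ to a basis $a,c$ of $\Lambda$. After adding a multiple of $a$ to $c$, we have
\[
 |c|^2\le\frac{A^2}{|a|^2}+\frac{|a|^2}4=\frac54|a|^2 .
\]
The class $c$ generates $\pi_1(L(p,q))$, so $\sys(g)\le|c|$. Therefore $H(r_1)\le\sqrt5\,\pi/\sys(g)$. Substituting this in \eqref{eq:distance} proves the proposition.
\end{proof}

\section{Normal curvature estimates}\label{sec:normal}

The next proposition uses the conformal change of \cite[Proposition~2.3]{CW}, which builds on \cite{Petrunin,CL}. We need it beyond the range $\kappa^2\le3/2$ considered there.

\begin{proposition}\label{prop:bridge}
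Let $F$ be an immersion of $Y=S^3/G$ into a closed unit ball, with $\kappa(F)^2=9/5-\varepsilon$ and $\varepsilon>0$. Then
\[
 \sigma(Y)\ge\frac{50\pi^2}3\min\Bigl\{\varepsilon,\frac15\Bigr\}.
\]
\end{proposition}

\begin{proof}
Let $g$ be the induced metric, $\vec H$ the mean curvature vector, and $\kappa=\kappa(F)$. Petrunin's form of the Gauss equation \cite[2.1]{Petrunin} gives $R_g\ge\frac32|\vec H|^2-\frac{15}2\kappa^2$. Set
\[
 \widetilde g=e^{-9|F|^2/4}g,\qquad y=1-|F|^2\in[0,1],\qquad\delta=\min\{\varepsilon,1/5\}.
\]
Since $\Delta|F|^2=6+2\langle F,\vec H\rangle$, the conformal change formula gives
\begin{align*}
 e^{-9|F|^2/4}R_{\widetilde g}
 &=R_g+27+9\langle F^\perp,\vec H\rangle-\frac{81}8|F^\top|^2\\
 &\ge27-\frac{15}2\kappa^2-\frac{27}2|F|^2
 =\frac{15}2\varepsilon+\frac{27}2y
 \ge\frac{15}2\delta(1+9y).
\end{align*}
By convexity, $e^{9y/4}\le1+9y$ on $[0,1]$. Hence $R_{\widetilde g}\ge\frac{15}2\delta e^{9/4}$.

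A closed $g$-geodesic has length at least $2\pi/\kappa$, by Fenchel's theorem. As $\widetilde g\ge e^{-9/4}g$ and $\kappa^2<9/5$, we obtain $\sys(\widetilde g)^2\ge\frac{20}9\pi^2e^{-9/4}$. The product of the two estimates is the assertion.
\end{proof}

\begin{proposition}\label{prop:immersion}
For $p\ge2$, there is an immersion $F$ of $L(p,1)$ into a Euclidean unit sphere with
\[
 \kappa(F)^2=\frac95-\frac3{10p(2p+1)} .
\]
\end{proposition}

\begin{proof}
Let $W$ be the irreducible unitary representation of $SU(2)$ of spin $j=2p$. Let $e_m$, $|m|\le j$, be an orthonormal weight basis, so that $\operatorname{diag}(\zeta,\bar\zeta)e_m=\zeta^{2m}e_m$. Put $J=j(j+1)$. The uniform distribution on $\{-j,\dots,j\}$ has second and fourth moments
\[
 \mu_2=\frac J3,\qquad\mu_4=\frac{J(3J-1)}{15}.
\]

We choose a symmetric probability distribution $(w_m)$ on $\{0,\pm p,\pm2p\}$ with the same moments. Write $t=1/p$ and
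\[
 P=\frac{\mu_2}{p^2}=\frac{4+2t}3,\qquad
 Q=\frac{\mu_4}{p^4}=P\,\frac{12+6t-t^2}5 .
\]
The required weights are
\[
 w_{\pm p}=\frac{4P-Q}6,\qquad
 w_{\pm2p}=\frac{Q-P}{24},\qquad
 w_0=\frac{(4-t)(1+t^2)}{30},
\]
and all are positive. Define
\[
 F(x)=\bigl(\sqrt{w_m}\,xe_m\bigr)_{m\in\{0,\pm p,\pm2p\}}\in W^{\oplus5},\qquad x\in SU(2).
\]
Then $|F|=1$, and $F$ descends to $SU(2)/\langle\operatorname{diag}(\zeta,\bar\zeta)\rangle\cong L(p,1)$.

Let $X\in\mathfrak{su}(2)$ be normalized so that its eigenvalues on $W$ are $im$, $|m|\le j$. These $X$ form the unit sphere of a bi-invariant metric. For $d=1,2$, the number $|X^de_m|^2=(-1)^d\langle X^{2d}e_m,e_m\rangle$ is a polynomial in $m$ of degree at most $2d$. Indeed, the weight zero part of $X^{2d}$ is a polynomial in the Casimir and weight operators, of degree at most $2d$ in the latter. Since the two distributions have the same moments up to order four,
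\[
 \Bigl|\frac{\partial^d}{\partial s^d}F(x\exp sX)\Bigr|^2
 =\sum_mw_m|X^de_m|^2
 =\frac1{2j+1}\sum_{|m|\le j}|X^de_m|^2=\mu_{2d}.
\]
The case $d=1$ shows that $F$ is an immersion inducing a round metric, whose geodesics are the curves $x\exp sX$. The case $d=2$ then gives $\kappa(F)^2=\mu_4/\mu_2^2=\frac95-\frac3{5J}$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

For upper bounds on $(\min R_g)\sys(g)^2$ we may assume that $\min R_g>0$, and then rescale so that $\min R_g=6$.

\begin{proof}[Proof of Theorem~\ref{thm:length}]
Let $p$ be the order of $\gamma$. The covering $S^3/\langle\gamma\rangle\to Y$ preserves lengths of loops, so we may assume that $G=\langle\gamma\rangle$.

If $p=2$, then $Y=\RP^3$, and \cite{BBEN} gives a noncontractible loop of length at most $\pi$. If $p\ge3$, write $\alpha=2\pi x/p$ and $\beta=2\pi y/p$. Since the action is free, $x$ and $y$ are integers coprime to $p$. In suitable orthogonal coordinates, $Y=L(p,q)$ with $y\equiv qx\pmod p$, and $(x,y)$ represents $\gamma$. Proposition~\ref{prop:upper} gives a loop in this class of length at most $2\pi c_0(x+y)/p=c_0(\alpha+\beta)$. In both cases, a shortest loop in the class is the required geodesic.
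\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:homogeneous}]
An element of $SU(2)$ with eigenvalues $e^{\pm i\alpha}$ has both rotation angles equal to $\alpha$, and it moves every point of the unit sphere by the distance $\alpha$. The least such angle in $G\setminus\{1\}$ is $2\pi/n$. The round metric therefore gives the lower bound. Theorem~\ref{thm:length} gives
\[
 \sigma(Y)\le6\Bigl(\frac{4\pi c_0}n\Bigr)^2=\frac{96c_0^2\pi^2}{n^2}<\frac{546\pi^2}{n^2}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lens}]
The lower bound is Proposition~\ref{prop:lower}. For the upper bound, choose $(x,y)\in\Lambda\setminus p\Z^2$ with $|xy|=Z$. Then $1\le|x|,|y|\le Z$, so the corresponding deck transformation has both rotation angles at most $2\pi Z/p$. Theorem~\ref{thm:length} gives $\sigma(L(p,q))\le96c_0^2\pi^2Z^2/p^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:homotopy}]
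Set $M=p/(\log p)^2$. If $Z(p,q)\le M$, then $q\equiv y/x\pmod p$ for integers $x>0$ and $y\ne0$ with $|xy|\le M$. There are at most $2M(1+\log M)=o(p)$ such pairs. So for large $p$, some nonzero quadratic residue $q$ has $Z(p,q)>M$. By Whitehead's classification \cite{Whitehead}, $L(p,q)$ is homotopy equivalent to $L(p,1)$ whenever $q$ is a square modulo $p$. Theorem~\ref{thm:lens} gives
\[
 \frac{\sigma(L(p,q))}{\sigma(L(p,1))}\ge\frac{M^{2-\sqrt3}}{17\cdot546\pi^2}.
\]
Since $2-\sqrt3>1/4$, the right side exceeds $p^{1/4}$ for large $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:symmetric}]
Part (i) is Proposition~\ref{prop:hopf}. Part (ii) follows from Proposition~\ref{prop:torus}, because $30(1-p^{-\sqrt3})^{-2}<62$ for $p\ge2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:normal}]
The upper bound is Proposition~\ref{prop:immersion}. Suppose that an immersion of $L(p,1)$ into a unit ball has $\kappa^2=9/5-\varepsilon$ with $\varepsilon>0$. Proposition~\ref{prop:bridge} and Corollary~\ref{cor:homogeneous} give $\min\{\varepsilon,1/5\}\le33/p^2$. For $p\ge13$ the right side is less than $1/5$, so $\varepsilon\le33/p^2$.
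\end{proof}

\end{document}
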